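\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate,mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cL}{\mathcal{L}}
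\newcommand{\sR}{\mathsf{R}}

\begin{document}
\title{Hypergeometrics of weight one and their Pryms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corti, Gugiatti and Rodriguez Villegas realised one hypergeometric local system of weight one by a pencil of Prym varieties. We treat all primitive hypergeometric local systems of weight one over $\QQ$. With finitely many exceptions, and up to a summand with finite cyclic monodromy, each is the Prym variation of a double cover, of one of the root systems $D_4,E_6,E_7,E_8$, or of a tensor product of two of these. Without exception, each occurs in a pencil of curves whose genus is linear in the rank. We extend the original example to explicit three-parameter families, and we prove that no finite set of Galois groups suffices if the cyclic summand is forbidden.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

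\section{Introduction}

Let $\gamma=(\gamma_1,\dots,\gamma_l)$ be a \emph{gamma list}: a nonempty list of nonzero integers with sum zero, no two of which are opposite. It is \emph{primitive} if its entries have no common factor. Write in lowest terms:
\begin{equation}\label{eq:q}
\frac{\prod_{\gamma_i<0}(x^{-\gamma_i}-1)}{\prod_{\gamma_i>0}(x^{\gamma_i}-1)}=\frac{q_\infty(x)}{q_0(x)}
\end{equation}
The hypergeometric local system $\HH_\gamma$ is the rational local system on $\CC^\times$ minus a point whose monodromy is a pseudo-reflection at that point and has characteristic polynomials $q_0,q_\infty$ at $0,\infty$. It is unique up to rescaling the coordinate $t$, which we do freely, and it is absolutely irreducible \cite[Section 3]{BH}. It supports a polarisable variation of Hodge structures (VHS), unique up to Tate twist \cite{Fed}. The \emph{weight} of $\gamma$ is the level $\max|p-q|$ of this VHS.

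The list $(-18,-1,2,3,5,9)$ has weight one. Corti, Gugiatti and Rodriguez Villegas \cite[Theorem~1]{CGR} identified its local system with the anti-invariant cohomology of a pencil of genus-$7$ curves with an involution. We ask what survives of their theorem for an arbitrary list of weight one.

A \emph{pencil} is a dominant morphism $w\colon S\to\CC^\times$ from a smooth irreducible surface. We write $C_t$ for the smooth compactification of its general fibre. Let $\VV$ be a rational local system on $S$ with stalk $V$ and finite monodromy group $G$, and let $\widetilde C_t\to C_t$ be the associated $G$-cover, which may be disconnected. The \emph{Prym variation} is the VHS, on a dense open subset of $\CC^\times$, with stalks:
\[
\Prym(w,\VV)_t=H^1(C_t,j_\star\VV)=\bigl(H^1(\widetilde C_t,\QQ)\otimes V\bigr)^G
\]
Here and below $j$ denotes the inclusion of a dense open set. We say that $\VV$ has \emph{type} $\sR$ if $V$ is the rational span of a root system $\sR$ and $G\subset\Aut(\sR)$. A tensor product of systems of types $\sR$ and $\sR'$ has type $\sR\otimes\sR'$. Type $A_1$ is the classical case: the Prym variation is then the anti-invariant $H^1$ of a double cover, possibly split. A \emph{Kummer system} is a local system with finite monodromy on the whole of $\CC^\times$. It becomes constant after a base change $t=s^n$, and the least such $n$ is its \emph{order}.

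\begin{thm}\label{thm:main}
For all but finitely many primitive gamma lists $\gamma$ of weight one, there are a pencil $w$ of connected curves, a local system $\VV$, and a Kummer system $\KK$ such that, as VHS:
\begin{equation}\label{eq:main}
\Prym(w,\VV)\simeq\HH_\gamma\oplus\KK
\end{equation}
and $\VV$ has type $A_1$, $\sR$ or $\sR\otimes\sR'$, with $\sR,\sR'\in\{D_4,E_6,E_7,E_8\}$. In particular $\VV$ has rank at most $64$.
\end{thm}

The proof constructs $w$ and $\VV$ from any two-parameter family of lists through $\gamma$ (Definition~\ref{dfn:plane}). Nothing is lost by assuming $\gamma$ primitive, since $\HH_{d\gamma}$ is the direct image of $\HH_\gamma$ under $t\mapsto t^d$. The next statement has no exceptions.

\begin{cor}\label{cor:genus}
There is an absolute constant $c$ with the following property. For every primitive gamma list of weight one, $\HH_\gamma$ is a direct summand of the variation of $H^1$ of a pencil of curves, not necessarily connected, with first Betti number at most $c\cdot\rk\HH_\gamma$.
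\end{cor}

For the following lists an involution suffices and there is no Kummer summand.

\begin{thm}\label{thm:explicit}
Let $\delta_1,\dots,\delta_4$ be nonzero integers with sum zero and no common factor, and let $J\subset\{1,2,3,4\}$ have even cardinality. Form $\gamma$ from $\delta$ by replacing $\delta_i$ with $2\delta_i,-\delta_i$ for each $i\in J$ and deleting opposite pairs. Assume that $\gamma$ is nonempty. Let $N_t$ be the smooth compactification of:
\[
\bigl(z_1+z_2+z_3+z_4=0,\quad z_1^{\delta_1}z_2^{\delta_2}z_3^{\delta_3}z_4^{\delta_4}=t\bigr)\subset(\CC^\times)^4/\CC^\times
\]
and let $\widetilde N_t\to N_t$ be the double cover given by the square root of $\prod_{i\in J}(z_i/z_1)$. Then $\gamma$ has weight one, and $\HH_\gamma$ is the variation $H^1(\widetilde N_t,\QQ)^-$ over $t\neq\prod\delta_i^{\delta_i}$.
\end{thm}

\begin{rem}
Take $\delta=(-9,1,3,5)$ and $J=\{1,2\}$, so that $\gamma=(-18,-1,2,3,5,9)$. The substitution
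\[
(z_1,z_2,z_3,z_4)=(-\alpha x_0x_1^2y^2,\ \alpha x_0^9,\ 4\alpha^3x_1^6y,\ 4y^3),\qquad t=-4^8\alpha
\]
turns $\widetilde N_t$ into the curve of \cite[Theorem 1]{CGR}, with its involution $x_1\mapsto-x_1$.
\end{rem}

One would like $\HH_\gamma$ always to be exactly the Prym variation of an involution, or at least of a group of bounded order. This is false.

\begin{thm}\label{thm:no}
Suppose that \eqref{eq:main} holds for some pencil and some $\VV$ with finite monodromy group $G$. Let $N$ be the product of $|G|$ and the order of $\KK$. Each of the following lists is primitive of weight one, and:
\begin{enumerate}[(i)]
\item if $\gamma=(-p^2,-2,1,1,p,p^2-p)$ with $p\geq5$ prime, then $p\mid N$;
\item if $\gamma=(-127,-1,11,29,39,49)$, then $127\mid N$;
\item if $\gamma=(-p,-30,-1,6,10,15,31,p-31)$ with $p>1800$ prime, then $p\mid N$ or $W(E_8)$ is a subquotient of $G$.
\end{enumerate}
\end{thm}

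\begin{rem}
By (i), the summand $\KK$ cannot be removed from Theorem~\ref{thm:main}, nor its order bounded, even if finitely many further groups and exceptions are allowed. Parts (ii) and (iii) show the need for exceptions and for $E_8$ only when the order of $\KK$ is prime to $127$, respectively $p$. We do not know whether they are needed when $\KK$ is arbitrary, or whether the tensor types are needed. We do not compute the exceptional set or the constant $c$.
\end{rem}

The root systems in Theorem~\ref{thm:main} come from a general statement about two-dimensional tori. We write $\IC(\VV)$ for the intersection complex of $\VV$, and $\chi$ for its Euler characteristic. A \emph{coset} is a translate of a one-dimensional subtorus. The \emph{drop} of a local monodromy $g$ is $\rk(g-1)$.

\begin{thm}\label{thm:torus}
Let $\VV$ be an irreducible rational local system with finite monodromy on a dense open subset $T^\circ$ of $T=(\CC^\times)^2$. Assume that $\chi(\IC(\VV))=1$ and that $\VV$ is branched along an irreducible curve which is not a coset. Then:
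\[
\VV\oplus\EE\simeq\sigma_\star\VV'
\]
where $\sigma\colon S\to T^\circ$ is a connected finite \'etale cover, $\VV'$ has type $A_1$, $D_4$, $E_6$, $E_7$ or $E_8$, and $\chi(\IC(\EE))=0$. Along every curve, the drop of $\EE$ is at most that of $\VV$.
\end{thm}

\subsection{Motivation and context}
A polarised integral VHS of weight one comes from an abelian scheme, and so is a summand of the $H^1$ of some pencil of curves. This argument neither describes the complementary summand nor gives a linear bound on the genus. The problem is to find a pencil that fits $\HH_\gamma$ closely.

Such pencils are sought as Landau--Ginzburg mirrors. An anticanonical del Pezzo hypersurface $X_d\subset\PP(a_0,\dots,a_3)$ in the classification of Johnson and Koll\'ar \cite{JK} has the list $(-d,-1,a_0,\dots,a_3)$. The infinite series of these surfaces is treated in \cite{CG}, and $X_{18}\subset\PP(2,3,5,9)$ in \cite{CGR}. By Theorem~\ref{thm:no}(ii), the family $X_{127}\subset\PP(11,29,39,49)$ has no mirror of the kind found in \cite{CGR}.

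For general lists, Abdelraouf and Gugiatti \cite{AG} realise $\HH_\gamma$ in a pencil of $(l-3)$-folds, under a monodromy assumption when $l\geq6$ is even. Their result for $l=4$ is the case $J=\varnothing$ of Theorem~\ref{thm:explicit}. Gugiatti and Rodriguez Villegas \cite[Section 1.3]{GR} ask whether the dimension can be lowered to the weight. They describe reductions for unions of shorter lists and for twists by $\sqrt t$; the twists correspond to $J=\{i:\delta_i\text{ odd}\}$ in Theorem~\ref{thm:explicit}. Theorem~\ref{thm:main} assumes no such structure. The lists of weight one have not been classified. They include the integral factorial ratios of height two, and Soundararajan \cite{Sou2} found many families of these which are not products of ratios of height one.

\subsection{Hypergeometric sheaves}
We use the description, due to Loeser--Sabbah \cite{LS} and Gabber--Loeser \cite{GL}, of hypergeometric systems as objects of Euler characteristic one on a torus. The finiteness argument of Lemma~\ref{lem:finite} goes back to Lawrence \cite{Law}; for factorial ratios see \cite[Theorem 1.2]{Sou1} and the work of Bell and Bober discussed there. The link between step functions, interior lattice points and Hodge numbers appears in \cite{AS,RV}, and Beukers \cite{Beu} gave an algebraicity criterion for nonresonant systems in several variables. Lemma~\ref{lem:split} is modelled on the Horn uniformisation \cite{Kap}. Prym varieties of Weyl groups were studied by Donagi \cite{Don} and Kanev \cite{Kan}.

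\subsection{Sketch of the proof of Theorem~\ref{thm:main}}
All but finitely many lists move in a plane of lists of weight at most one. The plane defines a hypergeometric sheaf on a two-dimensional torus, and $\HH_\gamma$ appears in its direct image under a character. Adding a variable lowers the Hodge level by one, so this sheaf has finite monodromy. Since its Euler characteristic is one, the index formula leaves two possibilities. In the first, the local monodromy along some curve is a reflection, and Theorem~\ref{thm:torus} applies. In the second, $\gamma$ is a union of two lists of weight zero, each of which contributes a root system.

\subsection{Structure of the paper}
Section~\ref{sec:setup} constructs the sheaf in two variables. Theorem~\ref{thm:torus} is proved in Section~\ref{sec:torus}. Theorem~\ref{thm:main} and Corollary~\ref{cor:genus} are proved in Section~\ref{sec:proof}, which ends with a consequence in weight two. Section~\ref{sec:exact} contains the proofs of Theorems~\ref{thm:explicit} and~\ref{thm:no}. The Appendix identifies the sheaf in one variable.

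\section{Initial setup}\label{sec:setup}

\subsection{Planes of gamma lists}
Put $\psi(x)=\{x\}-\frac12$ for $x\notin\ZZ$ and $\psi(x)=0$ for $x\in\ZZ$. Define:
\[
f(x_1,\dots,x_l)=\sum_i\psi(x_i),\qquad f_\gamma(x)=f(x\gamma)
\]
Then $f_\gamma$ is an odd, nonconstant step function on $\RR/\ZZ$. Its jumps record the roots of $q_0$ and $q_\infty$, and between them its values lie in $\frac l2+\ZZ$. By \cite[Theorems 1 and 2]{Fed}, the weight of $\gamma$ is $2\max|f_\gamma|-1$. The monodromy of $\HH_\gamma$ preserves a lattice, and is finite exactly when the weight is zero \cite{BH}.

\begin{dfn}\label{dfn:plane}
Let $\gamma$ be primitive of weight $\nu$. A \emph{plane through $\gamma$} is a saturated lattice $L\subset\{x\in\ZZ^l:\sum x_i=0\}$ of rank two which contains $\gamma$, and such that $|f(x)|\leq(\nu+1)/2$ for every $x\in L_\RR$ with no integral coordinate.
\end{dfn}

\begin{lem}\label{lem:finite}
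For each $\nu$, there is a plane through all but finitely many primitive lists of weight $\nu$.
\end{lem}

\begin{proof}
By \cite[Theorem 1.4]{Sou1}, the infimum of $\int_0^1f_\gamma^2$ over lists of length $l$ tends to infinity with $l$. So $l$ is bounded in terms of $\nu$, and we may fix it.

Suppose that infinitely many lists lie in no plane. Let $\Lambda\subset\RR^l$ be a minimal rational subspace containing infinitely many of them. Then $\dim\Lambda\geq2$, and a rational hyperplane of $\Lambda$ contains only finitely many of these lists. By Weyl's criterion, the circles $\RR\gamma/\ZZ\gamma$ equidistribute in $\Lambda/(\Lambda\cap\ZZ^l)$. As $f$ is continuous at points with no integral coordinate, $|f|\leq(\nu+1)/2$ at all such points of $\Lambda$. Any rational two-dimensional subspace of $\Lambda$ containing one of our lists now gives a contradiction.
\end{proof}

\subsection{Perverse sheaves on tori}
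Let $T$ be a complex algebraic torus. We need three facts.
\begin{enumerate}[(P1)]
\item If $K$ is perverse and $\cL$ is a general local system of rank one, then $H^i_c(T,K\otimes\cL)=0$ for $i\neq0$ \cite{GL,LMW}. Hence $\chi(K)\geq0$. We call $K$ \emph{negligible} if $\chi(K)=0$.
\item A simple negligible perverse sheaf with complex coefficients is, up to shift, of the form $\cL\otimes u^\star K'$, where $\cL$ has rank one and $u$ is the quotient by a subtorus of positive dimension \cite[Theorem 5.5]{LMW}.
\item If $K$ has characteristic cycle $\sum n_Z[T^*_ZT]$, then $\chi(K)=\sum n_Zd_Z$, where $d_Z$ is the number of points in which the graph of a general invariant $1$-form meets $T^*_ZT$ \cite{FK}.
\end{enumerate}
In (P3), $d_T=0$ and $d_Z=1$ for a point. If $\dim T=2$ and $Z$ is a curve, then $d_Z=0$ exactly when $Z$ is a coset. If $K=\IC(\VV)$ and $Z$ is a divisor, then $n_Z$ is the drop of $\VV$ along $Z$.

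Let $P_l=(z_1+\dots+z_l=0)\subset(\CC^\times)^l/\CC^\times$. This is the complement of $l$ general hyperplanes in $\PP^{l-2}$, and its Euler number is $(-1)^l$. From now on:
\begin{itemize}
\item $Y$ is some $P_l$, or a product of two such varieties, and $d=\dim Y$;
\item $\UU$ is a rational local system of rank one on $Y$, with monodromy $\epsilon_i=\pm1$ around $z_i=0$;
\item $\pi\colon Y\to T$ is given by Laurent monomials, and every $z_i$ occurs in at least one of them.
\end{itemize}
We take $\UU=\QQ$ in all applications except the proof of Theorem~\ref{thm:explicit}.

\begin{lem}\label{lem:K}
Counted with multiplicity, exactly one simple constituent $K_\pi$ of the perverse cohomology of $R\pi_!\UU[d]$ is not negligible. It is absolutely simple, it has $\chi(K_\pi)=1$, and it occurs in $\gr^W_d\,{}^pH^0$.
\end{lem}

\begin{proof}
For general $\cL$, the system $\UU\otimes\pi^\star\cL$ has nontrivial monodromy around every boundary hyperplane. Its cohomology with and without compact supports therefore agree. Since $Y$ is affine, it is concentrated in degree $d$, where it has dimension one. By (P1), $\chi({}^pH^i)$ is $1$ for $i=0$ and $0$ otherwise. This gives $K_\pi$. It is absolutely simple because Galois conjugate sheaves have the same $\chi$.

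The natural map ${}^pH^0(R\pi_!\UU[d])\to{}^pH^0(R\pi_\star\UU[d])$ is nonzero on general twisted cohomology, so $K_\pi$ is a constituent of its image. This image is pure of weight $d$ \cite{Sai}.
\end{proof}

The following is a form of the standard geometric realisation of $\HH_\gamma$; compare \cite{LS,GL,AG}. A proof is in the Appendix.

\begin{pro}\label{pro:one}
Let $T=\CC^\times$ and $\pi=z^\delta=\prod z_i^{\delta_i}$. Then the cohomology sheaves of $R\pi_!\UU$ are local systems away from $\prod\delta_i^{\delta_i}$. If $\prod(x^{|\delta_i|}-\epsilon_i)^{-\sgn\delta_i}$ is the fraction \eqref{eq:q} of a gamma list $\gamma$, then $K_\pi=\IC(\HH_\gamma)$.
\end{pro}

A Prym variation is semisimple and has quasi-unipotent local monodromy. Hence any summand whose constituents extend to local systems on $\CC^\times$ is a Kummer system.

\begin{lem}\label{lem:slice}
Let $\dim T=2$ and let $w\colon T\to\CC^\times$ be a primitive character.
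\begin{enumerate}[(a)]
\item If $\EE$ has finite monodromy and $\IC(\EE)$ is negligible, then $\Prym(w,\EE)$ is a Kummer system.
\item Suppose that every $z_i$ occurs in $w\pi$. Then $Rw_!K_\pi$ is perverse, and its only constituent which is not negligible is $K_{w\pi}$, with multiplicity one.
\item Suppose also that $K_\pi=\IC(\VV)$, with $\VV$ of finite monodromy on a dense open subset of $T$, and that $K_{w\pi}=\IC(\HH_\gamma)$ with $\gamma$ of weight one. Then \eqref{eq:main} holds for some Kummer system $\KK$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K$ be simple and negligible over $\CC$. By (P2), $K=\cL\otimes u^\star K'[1]$ for a primitive character $u$. If $u=w^{\pm1}$, then $Rw_!K$ has class zero in the Grothendieck group. In this case $K$ restricts to a shifted local system on a general fibre $F_t\simeq\CC^\times$ of $w$, so it contributes nothing to a Prym variation. If $u\neq w^{\pm1}$, then $(u,w)$ is an isogeny. It carries $K$ to a sum of external products whose second factors are local systems of rank one on $\CC^\times$. So the cohomology sheaves of $Rw_!K$ are local systems on $\CC^\times$.

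For any $\VV$ with finite monodromy there is a surjection:
\begin{equation}\label{eq:surj}
H^1_c(F_t,j_\star\VV)\longrightarrow\Prym(w,\VV)_t
\end{equation}
Its source is the general stalk of $Rw_!\IC(\VV)$ in degree $-1$. This proves (a).

The first paragraph also shows that $[Rw_!K_\pi]=[K_{w\pi}]$ modulo negligible classes. The map $w$ is affine and smooth, with connected fibres of dimension one. Hence $Rw_!K_\pi$ lies in perverse degrees $0$ and $1$, and the term in degree $1$ corresponds to the largest quotient of $K_\pi$ pulled back by $w$ \cite[4.1.2, 4.2.4--4.2.6]{BBD}. Such a quotient is negligible, so it is zero. This proves (b).

The kernel of \eqref{eq:surj} comes from the stalks at the two ends of $F_t$, and has finite monodromy as $t$ varies. So the constituent $\HH_\gamma$ survives in the quotient, and (c) follows from (b).
\end{proof}

\subsection{The sheaf of a plane}
Let $L$ be a plane through $\gamma$. Put $T=\Hom(L,\CC^\times)$, and write $w_\lambda$ for the character of $T$ given by $\lambda\in L$. Define $\pi\colon P_l\to T$ by $w_\lambda\pi=z^\lambda$.

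\begin{pro}\label{pro:level}
Suppose that $\gamma$ has weight $\nu\geq1$. Then $K_\pi=\IC(\VV_L)$, where $\VV_L$ is a polarisable VHS of level at most $\nu-1$ on a dense open subset of $T$, whose monodromy preserves a lattice. If $\nu=1$, then $\VV_L$ has finite monodromy.
\end{pro}

\begin{proof}
By Proposition~\ref{pro:one} and Lemma~\ref{lem:slice}(b), $\IC(\HH_\gamma)$ is a constituent of $Rw_{\gamma!}K_\pi$. So $K_\pi$ is not supported at a point. Suppose that its support is a curve. By (P3), the curve is not a coset and $K_\pi$ has generic rank one on it. A polarisable rational system of rank one has monodromy in $\{\pm1\}$. Then $\HH_\gamma$ has finite monodromy, contrary to $\nu\geq1$.

Thus $K_\pi=\IC(\VV_L)$ has full support. By Lemma~\ref{lem:K}, $\VV_L$ is a summand of the variation $\gr^W_{l-4}H^{l-4}_c$ of the fibres of $\pi$. In particular it has an invariant lattice. It remains to bound the level of this variation, and we may assume $l>4$.

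A general fibre of $\pi$ is a nondegenerate hypersurface in a torus of dimension $n=l-3$. Its Newton polytope $\Delta$ is the convex hull of the images of the standard basis in $\ZZ^l/L$. An interior lattice point of $k\Delta$ lifts to a vector $y\in\RR^l_{>0}$ with $\sum y_i=k$ and $y\equiv x\pmod{\ZZ^l}$ for some $x\in L_\RR$. Move $x$ and $y$ slightly along $L_\RR$ so that no coordinate is integral. Then:
\[
k\geq\sum_i\{x_i\}=\frac l2+f(x)\geq k_0\coloneqq\frac{l-\nu-1}2
\]
By Ehrhart reciprocity, the $h^*$-polynomial of $\Delta$ has degree at most $n+1-k_0$. By \cite[Section 4]{DK}, the piece $\gr_F^p$ of the primitive part of $H^{n-1}_c$ has dimension $h^*_{p+1}$; the rest of $H_c^{n-1}$ has weight zero. So only Hodge types with $p\leq n-k_0$ occur in weight $n-1$. The level is at most $2(n-k_0)-(n-1)=\nu-1$.

In level zero the monodromy preserves a lattice and a definite form, so it is finite.
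\end{proof}

\section{Finite local systems on a two-dimensional torus}\label{sec:torus}

\subsection{Root systems}
Let $G\subset\mathrm{GL}(V)$ be a finite group acting irreducibly on a rational vector space, and suppose that $G$ contains a reflection with root $\rho$. Fix an invariant inner product and put $\sR=\pm G\rho$. For $\rho',\rho''\in\sR$, the number $2(\rho',\rho'')/(\rho,\rho)$ is rational. It is also twice the cosine of a rational multiple of $\pi$, so it is an integer. Hence $\sR$ is a simply laced root system spanning $V$. The group $G$ contains $W(\sR)$ and permutes transitively the irreducible components $\sR_1,\dots,\sR_k$. Let $V_i$ be the span of $\sR_i$.

We define a representation $E$ of $G$. Suppose that $\sR_1=A_n$ with $n=2$ or $n\geq4$. Then $\Aut(\sR_1)=S_{n+1}\times\{\pm1\}$, and we let $\epsilon$ be the second projection. Let $E=\bigoplus E_i$ be induced from the character $\epsilon$ of the stabiliser of $\sR_1$. An element that preserves $V_i$ then acts on the line $E_i$ by $\epsilon$ of its restriction to $V_i$. For all other $\sR_1$ put $E=0$. In every case $W(\sR)$ acts trivially on $E$, and $\dim E\leq\dim V$.

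\begin{lem}\label{lem:roots}
\begin{enumerate}[(a)]
\item $V\oplus E$ is induced from a representation of type $A_1$, $D_4$, $E_6$, $E_7$ or $E_8$ of a subgroup of $G$.
\item Every $g\in G$ has drop on $E$ at most its drop on $V$.
\item If $g,h\in G$ and $(g-1)(h-1)$ vanishes on $V$, then it vanishes on $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The representation $V$ is induced from $V_1$, which settles the cases $A_1,D_4,E_6,E_7,E_8$. For $D_n$ with $n\geq5$, and for $A_3=D_3$, the group $\Aut(\sR_1)$ consists of the signed permutations of a basis of $V_1$. For the remaining $A_n$ we have $V_1\oplus E_1=\epsilon\otimes\QQ^{n+1}$. In both cases $V\oplus E$ is a direct sum of lines which $G$ permutes transitively. It is therefore induced from a character with values $\pm1$.

For (b) and (c) we may assume $E\neq0$.

(b) Consider an orbit of $g$ on the components, of length $m$, containing $\sR_i$. If $g^m$ is trivial on $E_i$, the orbit contributes $m-1$ to the drop on $E$ and at least $(m-1)n$ to the drop on $V$. Otherwise it contributes $m$ and at least $(m-1)n+1$.

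(c) Fix $i$. For all $v\in V_i$ we have $v-gv-hv+ghv=0$. We prove the same identity on $E_i$.

Suppose that exactly one of $g,h$ preserves $V_i$. Projecting the identity to $V_i$ shows that this element is trivial on $V_i$. So it is trivial on $E_i$. If it is $h$, we are done. If it is $g$, the identity shows that $g$ is also trivial on $hV_i$, hence on $hE_i$, and we are done again.

Suppose that neither preserves $V_i$. Then $ghv=-v$ and $gv=-hv$. Thus $gh$ and $g^{-1}h$ act as $-1$ on $V_i$, hence on $E_i$, which gives the identity.

Suppose that both preserve $V_i$. The identity on $E_i$ can fail only if $g=-\sigma$ and $h=-\tau$ on $V_i$, with $\sigma,\tau\in S_{n+1}$. In that case the integral matrix $(1+\sigma)(1+\tau)$ kills the vectors of $\QQ^{n+1}$ with sum zero, and multiplies $(1,\dots,1)$ by $4$. All its entries equal $4/(n+1)$. So $n\in\{1,3\}$, which is excluded.
\end{proof}

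\subsection{A local lemma}
Let $\VV$ have finite monodromy group $G$ on the complement of a curve $B\subset T$, and let $o\in B$. Use logarithmic coordinates centred at $o$, and let $\Lambda_1,\dots,\Lambda_r$ be the lines of the tangent cone of $B$. Restrict $\VV$ to a small ball from which thin conical neighbourhoods of these lines have been removed. This gives a local system $\VV_o$ on $\CC^2\setminus\bigcup\Lambda_i$. Let $h_1,\dots,h_r\in G$ be meridians of the lines that generate its monodromy group.

\begin{lem}\label{lem:local}
Suppose that $T_o^*T$ does not occur in the characteristic cycle of $\IC(\VV)$. Then the $h_i$ commute, and $(h_i-1)(h_{i'}-1)=0$ on $V$ for $i\neq i'$.
\end{lem}

\begin{proof}
We use specialisation and microlocalisation \cite[Sections 3.7, 5.4 and 10.3]{KS}, with complex coefficients. The specialisation of $\IC(\VV)$ at $o$ is a monodromic perverse sheaf on $\CC^2$, equal to $\VV_o[2]$ away from the lines. The Fourier--Sato transform is an equivalence on monodromic perverse sheaves, up to shift. The transform of the specialisation is supported in the intersection of $T_o^*T$ with the characteristic variety. By hypothesis this lies in a finite union of lines.

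Each simple constituent of the specialisation therefore has transform supported on one line. It is thus pulled back, by a linear form, from a monodromic sheaf on $\CC$. Since $\VV_o$ is semisimple, it is a sum of systems of rank one, each branched along at most one $\Lambda_i$. Both assertions follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:torus}}
Let $Z$ be a branch curve which is not a coset. Since $\chi(\IC(\VV))=1$, (P3) has three consequences: the drop along $Z$ is one, all other branch curves are cosets, and no $T_o^*T$ occurs in the characteristic cycle.

The local monodromy along $Z$ is rational, of finite order and of drop one, so it is a reflection. Form $E$ from this reflection, and let $\EE$ be the corresponding local system. Lemma~\ref{lem:roots}(a) gives $\sigma$ and $\VV'$, and Lemma~\ref{lem:roots}(b) bounds the drops.

It remains to compute $\chi(\IC(\EE))$. The reflection acts trivially on $E$, so $\EE$ is branched only along cosets. Near a point $o$ these are lines in logarithmic coordinates. Hence the $h_i$ generate the local monodromy group of $\EE$ at $o$, and they include meridians of its branch curves. By Lemmas~\ref{lem:local} and~\ref{lem:roots}(c), they commute and satisfy $(h_i-1)(h_{i'}-1)=0$ on $E$ for $i\neq i'$.

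So near $o$ the system $\EE_\CC$ is a sum of systems of rank one, each branched along at most one smooth curve. Therefore $T_o^*T$ does not occur in the characteristic cycle of $\IC(\EE)$. Only the zero section and conormals of cosets remain, and (P3) gives $\chi(\IC(\EE))=0$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first deal with the planes to which Theorem~\ref{thm:torus} does not apply.

\begin{lem}\label{lem:split}
Let $L$ be a plane through a list $\gamma$ of weight one. If every branch curve of $\VV_L$ is a coset, then $\gamma$ is the union of two gamma lists of weight zero.
\end{lem}

\begin{proof}
By (P3), exactly one cotangent fibre $T_o^*T$ occurs in the characteristic cycle of $K_\pi$. Let $\lambda\in L$ be primitive, with no zero coordinate, and such that $w_\lambda$ is nonconstant on each branch curve. This excludes finitely many lines in $L$.

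The graph of $d\log w_\lambda$ meets the characteristic variety only over $o$, and it does so transversally. So the vanishing cycles of $K_\pi$ along $w_\lambda=w_\lambda(o)$ form a nonzero skyscraper at $o$. Compactify the fibres of $w_\lambda$ and extend $K_\pi$ by zero. The skyscraper is then a direct summand of the vanishing cycles. By proper base change, $Rw_{\lambda!}K_\pi$ is singular at $w_\lambda(o)$. Proposition~\ref{pro:one} and Lemma~\ref{lem:slice}(b) give $w_\lambda(o)=\prod\lambda_i^{\lambda_i}$, and so:
\[
\sum_i\lambda_i\log|\lambda_i|=\log|w_\lambda(o)|
\]
The left side is continuous and homogeneous of degree one on $L_\RR$, because $\sum\lambda_i=0$. It agrees with a linear function on a dense set of rays, so it is linear.

Group the coordinates on $L$ by proportionality. Thus $\lambda_i=c_i\ell_m(\lambda)$ for $i\in I_m$, where $\ell_1,\dots,\ell_k$ are primitive, pairwise nonproportional linear forms and $k\geq2$. Put $s_m=\sum_{i\in I_m}c_i$. Then $\sum s_m\ell_m\log|\ell_m|$ is linear. Differentiability at a nonzero point of $\ker\ell_m$ forces $s_m=0$. Hence $\gamma^m=(c_i)_{i\in I_m}$ is a gamma list, and on $L_\RR/L$:
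\[
f=\sum_{m=1}^kf_{\gamma^m}\circ\ell_m
\]
Away from its jumps, $f$ takes values in $\{-1,0,1\}$. On a general circle $\ell_m=x$ it is nonconstant and has mean $f_{\gamma^m}(x)$. So $|f_{\gamma^m}|<1$. This means that $\gamma^m$ has weight zero and that $f_{\gamma^m}=\pm\frac12$ almost everywhere.

The summands of $f$ are orthogonal in $L^2$, so $\int f^2=k/4$. Also $f$ has jumps of size one, so it vanishes on an open set, and $k<4$. Finally $k$ is even because $f$ is integral. Hence $k=2$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
By Lemma~\ref{lem:finite} we may assume that there is a plane $L$ through $\gamma$. By Proposition~\ref{pro:level}, $\VV_L$ has finite monodromy.

\smallskip
\emph{First case: some branch curve of $\VV_L$ is not a coset.} Theorem~\ref{thm:torus} gives $\VV_L\oplus\EE=\sigma_\star\VV'$, and so:
\[
\Prym(w_\gamma\sigma,\VV')=\Prym(w_\gamma,\VV_L)\oplus\Prym(w_\gamma,\EE)
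\]
By Lemma~\ref{lem:slice}(a) and (c), this is the sum of $\HH_\gamma$ and a Kummer system.

\smallskip
\emph{Second case: every branch curve is a coset.} By Lemma~\ref{lem:split}, $\gamma=a_1\gamma^1\cup a_2\gamma^2$, where the $\gamma^m$ are primitive of weight zero and $a_1,a_2$ are coprime positive integers. Let $l_m$ be the length of $\gamma^m$, and now take:
\[
Y=P_{l_1}\times P_{l_2},\qquad\pi=(z^{\gamma^1},z^{\gamma^2}),\qquad w(x_1,x_2)=x_1^{a_1}x_2^{a_2}
\]
By Proposition~\ref{pro:one} and the K\"unneth formula, $K_\pi=\IC(\HH_{\gamma^1}\boxtimes\HH_{\gamma^2})$ and $K_{w\pi}=\IC(\HH_\gamma)$.

Each $\HH_{\gamma^m}$ has finite monodromy, with a reflection at its only singular point in $\CC^\times$. Lemma~\ref{lem:roots}(a) gives $\HH_{\gamma^m}\oplus\EE_m=\sigma_{m\star}\VV_m'$. The reflection acts trivially on $\EE_m$, so $\EE_m$ is a Kummer system. Put $\sigma=\sigma_1\times\sigma_2$ and $\VV'=\VV_1'\boxtimes\VV_2'$. Then $\sigma_\star\VV'$ is the sum of $\HH_{\gamma^1}\boxtimes\HH_{\gamma^2}$ and three systems with negligible intersection complexes. By Lemma~\ref{lem:slice}, $\Prym(w\sigma,\VV')$ is again the sum of $\HH_\gamma$ and a Kummer system. A system of type $A_1\otimes\sR$ has type $\sR$, because $-1\in\Aut(\sR)$. So $\VV'$ has one of the stated types.

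\smallskip
In both cases, the uniqueness of the VHS on $\HH_\gamma$ shows that the decomposition is one of VHS.

It remains to show that the curves are connected. Let $b\colon B\to\PP^1$ be the finite part of the Stein factorisation of the compactified pencil, and let $e$ be its degree. The Prym variation is a direct image under $b$. So it has a summand $b_\star\HH'$ containing $\HH_\gamma$, with $\HH'$ irreducible. The monodromy of $\HH'$ is infinite, and so $\rk\HH'\geq2$. By Frobenius reciprocity, every summand of $b_\star\HH'$ has infinite monodromy. Therefore $b_\star\HH'=\HH_\gamma$.

A branch point of $b$ in $\CC^\times$ would give $\HH_\gamma$ a drop of at least two. So $b(s)=s^e$ in a suitable coordinate. Then $q_0$ and $q_\infty$ are polynomials in $x^e$, and $e$ divides every $\gamma_i$. As $\gamma$ is primitive, $e=1$. \qed

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:genus}.}
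Each $\HH_\gamma$ comes from an abelian variety over $\CC(t)$, and this is a quotient of a Jacobian. So the finitely many exceptions can be absorbed in $c$. For the other lists we use the pencil just constructed. Put $v=\sum_{\gamma_i>0}\gamma_i$, and recall from Lemma~\ref{lem:finite} that $l$ is bounded.

Let $h$ be the rank of the Prym variation. It is at most the total drop of $\sigma_\star\VV'$ on a general fibre $F_t\simeq\CC^\times$ in $T$. In the second case this total is at most $2a_1\rk\HH_{\gamma^1}+2a_2\rk\HH_{\gamma^2}\leq2v$.

In the first case it is at most twice the total drop of $\VV_L$, which equals $\chi(K_\pi|_{F_t}[-1])$. Let $Z_t=\pi^{-1}(F_t)$. By (P1) on $F_t$ and semicontinuity, for general $\cL$:
\[
\chi(K_\pi|_{F_t}[-1])\leq\dim H_c^{l-3}(Z_t,\pi^\star\cL)\leq\dim H_c^{l-3}(Z_t,\CC)=v+l-3
\]
The last equality holds because $Z_t$ is a nondegenerate hypersurface whose Newton polytope has dimension $l-2$ and normalised volume $v$ \cite{DK}. So $h\leq2(v+l)$ in both cases.

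Let $C_t$ have genus $g$. Let $\VV'$ have rank $r$, monodromy group $G$, and $\beta$ branch points on $C_t$. The Euler characteristic formula gives $r(2g-2)+\beta\leq h$. By Riemann--Hurwitz:
\[
b_1(\widetilde C_t)\leq|G|(2g+\beta)\leq|W(E_8)|^2(h+128)
\]
Moreover $\HH_\gamma$ is a summand of $H^1(\widetilde C_t,\QQ)\otimes V'$, and hence of $H^1(\widetilde C_t,\QQ)$.

Finally we bound $v$. Let $M=\max|\gamma_i|$. For each $i$ with $|\gamma_i|<M$, choose a prime dividing $M/\gcd(M,\gamma_i)$. There are fewer than $l$ such primes, so at least $M/l$ residues $k$ modulo $M$ are divisible by none of them. For these $k$, the number $e^{2\pi ik/M}$ is a root of only one of the two products in \eqref{eq:q}. Hence $\rk\HH_\gamma\geq M/l\geq v/l^2$. \qed

\begin{rem}
The same setup lowers the dimension in weight two: \emph{for all but finitely many primitive lists of weight two, $\HH_\gamma$ is a summand of the $H^2$ of a pencil of smooth projective surfaces, not necessarily connected.}

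Indeed $l$ is odd, so by Proposition~\ref{pro:level} the system $\VV_L$ is a Tate twist of an integral polarisable VHS of weight and level one. It is therefore a summand of the $H^1$ of a family of curves $X\to T^\circ$. Let $X_t$ be the surface over $F_t\cap T^\circ$. By Lemma~\ref{lem:slice}(b), $\HH_\gamma$ is a constituent of $H^1_c(F_t\cap T^\circ,\VV_L)$, and so of $H^2_c(X_t,\QQ)$. Having level two, it lies in $\gr_2^W$. This embeds in the $H^2$ of a smooth compactification of $X_t$.
\end{rem}

\section{Exact realisations}\label{sec:exact}

\subsection{Proof of Theorem~\ref{thm:explicit}}
Since $\psi(2x)-\psi(x)=\psi(x+\frac12)$, the function $f_\gamma$ is a sum of four values of $\psi$. So $|f_\gamma|<2$. As $\gamma$ has even length, it has weight one.

Take $Y=P_4$, $\pi=z^\delta$, and $\epsilon_i=-1$ exactly for $i\in J$. Then $H^1(\widetilde N_t,\QQ)^-=\Prym(\pi,\UU)_t$. This variation is the quotient of $R^1\pi_!\UU$ by a subsystem with finite monodromy. By Lemma~\ref{lem:K} and Proposition~\ref{pro:one}, it equals $\HH_\gamma\oplus\KK$ over $t\neq\prod\delta_i^{\delta_i}$, for a Kummer system $\KK$.

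After a base change $t=s^n$, the system $\KK$ is constant. By the theorem of the fixed part, it then comes from the $H^1$ of a smooth projective model of the total space of the curves $\widetilde N_{s^n}$. Every component of this space is obtained from $P_4$ by extracting roots of monomials. It is therefore dominated by a Fermat surface in $\PP^3$, and its $H^1$ vanishes. So $\KK=0$. \qed

\subsection{The limit at infinity}
Assume \eqref{eq:main}, and let $N$ be as in Theorem~\ref{thm:no}. Let $n>1$ be a power of an odd prime $p\nmid N$, and suppose that the primitive $n$-th roots of unity are simple roots of $q_\infty$.

Consider $\gr^W_1$ of the limit Hodge structure of the Prym variation at $t=\infty$. Let $M_k$ be the eigenspace of the monodromy with eigenvalue $e^{2\pi ik/n}$. For $k\not\equiv0\pmod n$ it receives no contribution from $\KK$. For $p\nmid k$ it is a line, and we put $\eta(k)=\frac12(h^{1,0}-h^{0,1})(M_k)$.

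By \cite[Theorem 3]{Fed}, the Hodge index of a simple eigenline at infinity is, up to a constant, the number of exponents of $q_0$ preceding its exponent minus the number of those of $q_\infty$. Since $\eta$ and $f_\gamma$ are both odd, this reads:
\begin{equation}\label{eq:eta}
\eta(k)=\pm f_\gamma(k/n)\qquad(p\nmid k)
\end{equation}
In this formula and in the next lemma, the sign is independent of $k$.

\begin{lem}\label{lem:limit}
There are a divisor $n'>1$ of $n$ and, on an open subset of $\PP^1$, a local system $\cL$ of rank one and order $n'$ and a rational local system $\VV_0$, with the following properties. The monodromy group of $\VV_0$ is a subquotient of $G$. For every $k$, the space $H^1(\PP^1,j_\star(\VV_0\otimes\cL^k))$ is a summand of $M_k$. One of the following holds, the formulas being for $p\nmid k$.
\begin{enumerate}[(A)]
\item $\cL$ has three branch points, $\VV_0$ has rank one and no other branch points, and:
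\[
\pm\eta(k)=\sum_{i=1}^3\psi\Bigl(\frac{a_ik}{n'}+\frac{e_i}2\Bigr)
\]
Here $a_i/n'$ and $e_i/2$ are the exponents of $\cL$ and $\VV_0$, with $e_i\in\{0,1\}$. Each set of exponents has integral sum.
\item $\cL$ is branched only at $0$ and $\infty$, $\VV_0=\HH_\delta$ for a list $\delta$ of weight zero, and $\pm\eta(k)=f_\delta(uk/n')$ for some $u$ prime to $p$.
\end{enumerate}
\end{lem}

\begin{proof}
After a base change $t=s^{-m}$ with $n\mid m$, the curves $\widetilde C_t$ have a semistable model with an action of $G\times\mu_m$. Let $X$ be the normalisation of the central fibre, divided by the kernel of $\mu_m\to\mu_n$. Then $M_k=(H^1(X,\CC)\otimes V\otimes\theta^k)^{G\times\mu_n}$ for a faithful character $\theta$ of $\mu_n$.

Choose a component $X_0$ of $X$ whose orbit contributes to $M_1$. Since $p\nmid|G|$, its stabiliser is a product $G_0\times\mu_{n'}$, and the kernel of the action on $X_0$ is also a product. This kernel meets $\mu_{n'}$ trivially, because the contribution is nonzero. Also $n'>1$: otherwise $M_1=(H^1(X_0,\CC)\otimes V)^{G_0}$ would have even dimension.

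On $D=X_0/(G_0\times\mu_{n'})$, the character $\theta$ defines $\cL$, and the invariants of the kernel in $V$ define a rational local system. Let $\VV_0$ be the irreducible summand which contributes to $M_1$. By Galois conjugation, it accounts for $M_k$ whenever $p\nmid k$.

Let $g$ be the genus of $D$ and $r$ the rank of $\VV_0$. Let $\beta$ be the number of branch points of $\cL$, and $\beta'$ the total drop of $\VV_0$ elsewhere. The system $\VV_0\otimes\cL$ has no invariants, either globally or at a branch point of $\cL$. So:
\[
1=r(2g-2+\beta)+\beta'
\]
A local system of rank one cannot have exactly one branch point. Apply this to $\cL$ and to $\det\VV_0$. It gives $2g-2+\beta\geq0$, and it excludes $(g,\beta,\beta')=(1,1,0)$ and $(1,0,1)$. Hence $g=0$, and either $(r,\beta,\beta')=(1,3,0)$ or $(\beta,\beta')=(2,1)$. In the latter case $\VV_0$ has a single singular point in $\CC^\times$, a reflection. It is then absolutely irreducible, and hypergeometric by \cite[Section 3]{BH}.

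By the Chevalley--Weil formula, $\pm\eta(k)$ is the sum of $\psi$ over all local exponents of $\VV_0\otimes\cL^k$. This is the formula in (A). For (B), use $\psi(\frac12)=0$ and the distribution relation:
\begin{equation}\label{eq:dist}
\sum_{i=0}^{a-1}\psi\Bigl(x+\frac ia\Bigr)=\psi(ax)\qedhere
\end{equation}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:no}}
The lists in (i) and (iii) are unions of two lists of weight zero. Indeed, every triple has weight zero, and so does Chebyshev's list $(-30,-1,6,10,15)$. Hence these lists have weight one.

For (ii), take a general $x$ and put $y_a=\{ax\}$ and $y=\{-127x\}$. The four numbers:
\[
8y_{11}+y_{39}+y,\qquad4y_{29}+y_{11}+y,\qquad2y_{39}+y_{49}+y,\qquad2y_{49}+y_{29}+y
\]
are positive integers. Adding them with weights $13,23,57,35$ gives $127(y_{11}+y_{29}+y_{39}+y_{49})\geq128(1-y)$. So $\sum\{\gamma_ix\}>1$, that is, $f_\gamma\geq-1$. As $f_\gamma$ is odd, the weight is one.

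Put $p=127$ in (ii), and assume from now on that $p\nmid N$.

\smallskip
\emph{Part (i).} Here $q_\infty$ is the cyclotomic polynomial of order $n=p^2$. By \eqref{eq:eta}, $\pm\eta(k)=2\psi(k/p^2)-\psi(2k/p^2)$. By \eqref{eq:dist}, the mean of $\eta$ over any nonzero residue class modulo $p$ has absolute value $1/(2p)$. If $n'=p$, then $\eta$ is constant on these classes, with values $\pm\frac12$. So $n'=p^2$.

Since $M_p=0$, we have $H^1(\PP^1,j_\star(\VV_0\otimes\cL^p))=0$. In case (B) this space has dimension one. So we are in case (A), and $\VV_0\otimes\cL^p$ is unbranched at one of the three points. Say $p\mid a_3$ and $e_3=0$. Then $a_1\equiv-a_2\not\equiv0\pmod p$ and $e_1=e_2$.

By \eqref{eq:dist}, the means of the first two terms in (A) cancel. The mean of $\pm\eta$ over the class of $k$ is thus $\psi(a_3k/p^2)$. For a suitable $k$ this equals $\frac12-\frac1p$. Hence $\frac12-\frac1p=\frac1{2p}$, contrary to $p\geq5$.

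\smallskip
\emph{Parts (ii) and (iii).} Take $n=p$. The functions $k\mapsto\psi(ak/p)$, for $1\leq a\leq(p-1)/2$, are linearly independent, because $L(1,\xi)\neq0$ for every odd Dirichlet character $\xi$; this is the argument of the terminal lemma \cite{MS}. So the values $f_\gamma(k/p)$ determine the list $\bar\gamma$ obtained by reducing $\gamma$ modulo $p$ and deleting zeros and opposite pairs. In both parts $\bar\gamma$ has five entries.

Up to order and scaling, a list of weight zero is $(a,b,-a-b)$, or $(2a,-a,2b,-b,-a-b)$, or one of $52$ sporadic lists whose entries have absolute value at most $30$ \cite[Theorem 1.2 and its table]{Bob}. Comparing \eqref{eq:eta} with Lemma~\ref{lem:limit} leaves two possibilities. The first is that $\bar\gamma$ contains two disjoint pairs of the form $(x,-2x)$. The second is that $\bar\gamma$ is proportional modulo $p$ to a sporadic list $\delta$ of length five, and that the monodromy group of $\HH_\delta$ is a subquotient of $G$.

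In (ii), $\bar\gamma=(-1,11,29,39,49)$. The only pairs $(x,-2x)$ are $(39,49)$ and $(49,29)$, and they overlap. So, for some $1\leq u\leq30$, all entries of $u\bar\gamma$ have representatives in $[-30,30]$, and these form a list of weight zero. The entry $11u$ restricts $u$ to $\{1,2,9,\dots,14,21,\dots,25\}$. The entry $49u$ then restricts it to $\{2,10,13,21,23\}$, the entry $29u$ to $\{13,21\}$, and the entry $39u$ to $u=13$. The resulting list is $(-13,16,-4,-1,2)$. Its step function equals $\frac32$ at $x=\frac{31}{100}$, so its weight is not zero. This is a contradiction.

In (iii), $\bar\gamma=(-30,-1,6,10,15)$ has only one pair $(x,-2x)$, so the second possibility holds. The $2\times2$ minors formed from this list and $\delta$ are divisible by $p$ and have absolute value at most $1800$. They therefore vanish. So $\delta$ is Chebyshev's list up to sign, and its monodromy group is $W(E_8)$ \cite{BH}. \qed

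\appendix
\section{Proof of Proposition~\ref{pro:one}}

Let $\overline Y$ be the projective space, or the product of two projective spaces, which compactifies $Y$. Blow up boundary strata to obtain $\widetilde Y\to\overline Y$ on which $\pi$ extends to a morphism to $\PP^1$. The logarithmic cotangent bundle of $\widetilde Y$ is the pull-back of that of $\overline Y$.

The form $d\log\pi$ has residue $\delta_i\neq0$ along $z_i=0$. So, as a logarithmic form, it vanishes nowhere on the boundary. Its only zero in $Y$ is $z=\delta$. Hence, over $\CC^\times\setminus\{\prod\delta_i^{\delta_i}\}$, the map $\pi$ is a submersion on every stratum of $\widetilde Y$, and it is topologically locally trivial. This proves the first assertion.

For a constructible complex on $\CC^\times$, let $\zeta_0$ be the alternating product of the characteristic polynomials of the monodromy at $0$, with degree $-1$ in the numerator. Define $\zeta_\infty$ in the same way from the inverse of the monodromy at $\infty$. The ratio $\zeta_\infty/\zeta_0$ is multiplicative on the Grothendieck group. It equals $1$ on skyscrapers and on local systems on $\CC^\times$. By (P2) and Lemma~\ref{lem:K}, it has the same value on $K_\pi$ and on $R\pi_!\UU[d]$.

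We compute this value by A'Campo's formula \cite{AC}, with coefficients in $\UU$. Let $D$ be a boundary divisor of $\widetilde Y$ over $0$ or $\infty$, of multiplicity $m$. Let $\epsilon$ be the monodromy of $\UU$ around $D$, and let $D^\circ$ be the complement in $D$ of the other boundary divisors. Then $D$ contributes to $\zeta_0$ or $\zeta_\infty$ the factor $x^m-\epsilon$, raised to $(-1)^{d-1}$ times the Euler number of $D^\circ$. For exceptional $D$ this exponent is zero, because $D^\circ$ is a torus bundle. For $D=(z_i=0)$ it is one, because $D^\circ$ is obtained from $Y$ by replacing a factor $P_l$ with $P_{l-1}$. Therefore:
\[
\frac{\zeta_\infty}{\zeta_0}(K_\pi)=\prod_i(x^{|\delta_i|}-\epsilon_i)^{-\sgn\delta_i}=\frac{q_\infty}{q_0}\neq1
\]
So $K_\pi$ is not a skyscraper. It is the intersection complex of an absolutely irreducible local system. Since $\chi(K_\pi)=1$, this system has exactly one singular point in $\CC^\times$, where the monodromy is a pseudo-reflection. By \cite[Proposition 3.3]{BH}, its polynomials $\zeta_0$ and $\zeta_\infty$ are coprime, so they equal $q_0$ and $q_\infty$. Levelt's theorem \cite[Theorem 3.5]{BH} identifies it with $\HH_\gamma$ over $\CC$, and hence over $\QQ$. \qed

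\begin{thebibliography}{CGR22}

\bibitem[AG26]{AG} A. Abdelraouf and G. Gugiatti, \emph{Geometric realisation of hypergeometric local systems}, arXiv:2602.14204.

\bibitem[A'C75]{AC} N. A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. \textbf{50} (1975), 233--248.

\bibitem[AS18]{AS} A. Adolphson and S. Sperber, \emph{On the integrality of factorial ratios and mirror maps}, arXiv:1802.08348.

\bibitem[BBD82]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[Beu10]{Beu} F. Beukers, \emph{Algebraic $A$-hypergeometric functions}, Invent. Math. \textbf{180} (2010), 589--610.

\bibitem[BH89]{BH} F. Beukers and G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. \textbf{95} (1989), 325--354.

\bibitem[Bob09]{Bob} J. Bober, \emph{Factorial ratios, hypergeometric series, and a family of step functions}, J. London Math. Soc. \textbf{79} (2009), 422--444.

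\bibitem[CG21]{CG} A. Corti and G. Gugiatti, \emph{Hyperelliptic integrals and mirrors of the Johnson--Koll\'ar del Pezzo surfaces}, Trans. Amer. Math. Soc. \textbf{374} (2021), 8603--8637.

\bibitem[CGR22]{CGR} A. Corti, G. Gugiatti and F. Rodriguez Villegas, \emph{A Prym hypergeometric}, arXiv:2210.14344.

\bibitem[DK86]{DK} V. Danilov and A. Khovanskii, \emph{Newton polyhedra and an algorithm for computing Hodge--Deligne numbers}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{50} (1986), 925--945.

\bibitem[Don93]{Don} R. Donagi, \emph{Decomposition of spectral covers}, Ast\'erisque \textbf{218} (1993), 145--175.

\bibitem[Fed18]{Fed} R. Fedorov, \emph{Variations of Hodge structures for hypergeometric differential operators and parabolic Higgs bundles}, Int. Math. Res. Not. (2018); arXiv:1505.01704.

\bibitem[FK00]{FK} J. Franecki and M. Kapranov, \emph{The Gauss map and a noncompact Riemann--Roch formula for constructible sheaves on semiabelian varieties}, Duke Math. J. \textbf{104} (2000), 171--180.

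\bibitem[GL96]{GL} O. Gabber and F. Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. \textbf{83} (1996), 501--606.

\bibitem[GR24]{GR} G. Gugiatti and F. Rodriguez Villegas, \emph{Hypergeometric local systems over $\QQ$ with Hodge vector $(1,1,1,1)$}, arXiv:2401.13529.

\bibitem[JK01]{JK} J. Johnson and J. Koll\'ar, \emph{K\"ahler--Einstein metrics on log del Pezzo surfaces in weighted projective $3$-spaces}, Ann. Inst. Fourier \textbf{51} (2001), 69--79.

\bibitem[Kan95]{Kan} V. Kanev, \emph{Spectral curves and Prym--Tjurin varieties I}, Abelian varieties (Egloffstein, 1993), de Gruyter, 1995, 151--198.

\bibitem[Kap91]{Kap} M. Kapranov, \emph{A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map}, Math. Ann. \textbf{290} (1991), 277--285.

\bibitem[KS90]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

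\bibitem[Law91]{Law} J. Lawrence, \emph{Finite unions of closed subgroups of the $n$-dimensional torus}, Applied geometry and discrete mathematics, DIMACS Ser. \textbf{4}, Amer. Math. Soc., 1991, 433--441.

\bibitem[LMW21]{LMW} Y. Liu, L. Maxim and B. Wang, \emph{Perverse sheaves on semi-abelian varieties}, Selecta Math. \textbf{27} (2021); arXiv:1804.05014.

\bibitem[LS91]{LS} F. Loeser and C. Sabbah, \emph{\'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes}, Comment. Math. Helv. \textbf{66} (1991), 458--503.

\bibitem[MS84]{MS} D. Morrison and G. Stevens, \emph{Terminal quotient singularities in dimensions three and four}, Proc. Amer. Math. Soc. \textbf{90} (1984), 15--20.

\bibitem[Rod19]{RV} F. Rodriguez Villegas, \emph{Mixed Hodge numbers and factorial ratios}, arXiv:1907.02722.

\bibitem[Sai90]{Sai} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

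\bibitem[Sou19a]{Sou1} K. Soundararajan, \emph{Integral factorial ratios}, arXiv:1901.05133.

\bibitem[Sou19b]{Sou2} K. Soundararajan, \emph{Integral factorial ratios: irreducible examples with height larger than $1$}, arXiv:1906.06413.

\end{thebibliography}
\end{document}
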